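# Convex cocompactness and retracts of the space of norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to every discrete subgroup Γ of PGL(V) a canonical core in the space of norms on V. When Γ preserves a properly convex open subset of ℙ(V), we prove that the core is compact modulo Γ and scalars if and only if Γ is naively convex cocompact in the sense of Danciger–Guéritaud–Kassel. This is also equivalent to an intersection property for four balls, which involves only operator norms. No irreducibility or hyperbolicity is assumed. We deduce that naive convex cocompactness is preserved by duality, and that it forces Gromov hyperbolicity in self-dual representations. For every naively convex cocompact group Γ, the group Γ × ℤ acts geometrically on a proper injective metric space.

## 1. Introduction

A discrete group of isometries of hyperbolic space is convex cocompact if it acts cocompactly on some nonempty closed convex subset. This definition yields little in higher rank. By Kleiner–Leeb [KlL] and Quint [Q], a Zariski-dense discrete subgroup of a higher-rank simple Lie group which acts cocompactly on a convex subset of the symmetric space is a uniform lattice.

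Two substitutes have been much studied. The first is the class of Anosov subgroups, all of which are Gromov hyperbolic. They can be recognized from their singular values [KLP, BPS], and Kapovich–Leeb [KaL] proved that they are coarse retracts of the symmetric space.

The second, due to Danciger–Guéritaud–Kassel [DGK1], takes the convex set in projective space. It includes many non-hyperbolic groups, and the combination theorems of [DGK2] produce more. Weisman [W] characterized the stronger form of this notion by expansion on Grassmannians, and Islam–Zimmer [IZ] proved a flat torus theorem for its weaker, "naive" form.

Here we show that the naive form is the rank-one definition, read in a different metric. Closed convex subsets of hyperbolic space are exactly the images of 1-Lipschitz retractions. We use such retracts for the ℓ^∞ Finsler metric on the symmetric space of GL(V), enlarged by a bounded amount to include all norms.

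### 1.1. The main theorem

Let V be a Euclidean vector space of dimension n ≥ 2, with unit ball $B_0$. An open subset Ω of ℙ(V) is *properly convex* if it is convex and bounded in some affine chart. All such sets are assumed nonempty.

**Definition 1.1** ([DGK1]). An infinite discrete subgroup Γ of PGL(V) is *naively convex cocompact in ℙ(V)* if it preserves a properly convex open set Ω and acts cocompactly on a nonempty invariant closed convex subset 𝒞 of Ω. It is *convex cocompact in ℙ(V)* if one can arrange in addition that the closure of 𝒞 contains all accumulation points of all Γ-orbits in Ω.

**Notation 1.2.** We identify a norm with its unit ball. Thus 𝔅 is the set of compact convex neighborhoods A = −A of 0 in V, with the metric

$$d(A,B)=\min\{r\ge 0 \mid e^{-r}A\subset B\subset e^{r}A\}.$$

The ellipsoids form a copy of GL(V)/O(V), which is coarsely dense in 𝔅 by John's theorem. Writing ‖·‖ for the operator norm, we have

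$$d(gB_0,hB_0)=\log\max\big(\|g^{-1}h\|,\|h^{-1}g\|\big).$$

For Γ ⊂ PGL(V), let $\tilde\Gamma$ be its full preimage in GL(V), and let $\mathcal O=\tilde\Gamma\cdot B_0$. This orbit is stable under homotheties.

**Definition 1.3.** The group Γ has the *four-ball property* if there is δ ≥ 0 such that the following holds. For any $E_1,\dots,E_4\in\mathcal O$ and $r_1,\dots,r_4\ge0$ with $d(E_i,E_j)\le r_i+r_j$ for all i, j, some $E\in\mathcal O$ satisfies $d(E,E_i)\le r_i+\delta$ for all i.

In Section 2 we define a closed subset Core(Γ) of 𝔅. It contains 𝒪 and is the image of a $\tilde\Gamma$-equivariant 1-Lipschitz retraction.

**Theorem 1.4.** *For an infinite discrete subgroup Γ of PGL(V), the following are equivalent:*

1. *$\tilde\Gamma$ acts cocompactly on Core(Γ);*
2. *$\tilde\Gamma$ preserves and acts cocompactly on the image of some 1-Lipschitz retraction of 𝔅;*
3. *Γ has the four-ball property;*
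4. *Γ is naively convex cocompact in ℙ(S²V).*

*If Γ preserves a properly convex open subset of ℙ(V), then they are also equivalent to:*

5. *Γ is naively convex cocompact in ℙ(V).*

The number four cannot be lowered to three (Example 5.1).

The proof rests on one observation. Balls in 𝔅 are intervals for inclusion, so intersection properties of balls say that 𝒪 has least upper bounds, up to a bounded factor. In a convex cone, the sum of two vectors is a least upper bound up to a factor 2. The theorem comes from matching these two operations.

The closest earlier work is Haettel's [H]. He proved that 𝔅 is an injective metric space and deduced injectivity results for uniform lattices in classical groups. The use of order intervals comes from that paper. Our core is a form of the Dedekind–MacNeille completion. The reduction to four balls is a coarse analogue of Lindenstrauss's theorem on intersections of balls in Banach spaces [Li].

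### 1.2. Application: injective metric spaces

A metric space is *injective* if any family of closed balls, with centers $x_i$ and radii $r_i$ satisfying $d(x_i,x_j)\le r_i+r_j$, has a common point. This is a form of nonpositive curvature: see [La, HHP].

**Corollary 1.5.** *If Γ is naively convex cocompact in ℙ(V), then Γ × ℤ acts properly and cocompactly by isometries on a proper injective metric space.*

This applies to the fundamental group of every closed properly convex projective manifold, and to the naively convex cocompact amalgams of [DGK2]. For uniform lattices of SL(k,ℝ) it is due to Haettel [H]. For hyperbolic groups it follows from Lang [La].

### 1.3. Applications: changing the representation

For γ ∈ PGL(V), set ℓ(γ) = log ‖g‖, where g is a lift of γ with determinant ±1.

**Corollary 1.6.** *Let Γ be naively convex cocompact in ℙ(V).*

1. *The dual action of Γ is naively convex cocompact in ℙ(V\*).*
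2. *Let ρ : Γ → PGL(V′) satisfy ℓ∘ρ = kℓ + O(1) for some real k > 0. If ρ(Γ) preserves a properly convex open set, then it is naively convex cocompact in ℙ(V′).*

For a subgroup of a semisimple Lie group, (2) applies to two irreducible representations with proportional highest restricted weights.

**Corollary 1.7.** *Suppose that Γ has the four-ball property and that ℓ(γ) − ℓ(γ⁻¹) is bounded on Γ. Then Γ is Gromov hyperbolic. In particular, every naively convex cocompact subgroup of PO(p,q) is Gromov hyperbolic.*

The boundedness assumption holds in every representation of a semisimple group with trivial opposition involution. So non-hyperbolic examples inside a semisimple group require a restricted root system with a factor of type $A_m$ (m ≥ 2), $D_{2m+1}$ or $E_6$. For convex cocompact subgroups of PO(p,q), see [DGK1].

### 1.4. Application to Anosov representations

Let σ₁ ≥ σ₂ ≥ … denote singular values. The group Γ is *P₁-divergent* if σ₁/σ₂ tends to infinity on Γ. By [KLP, BPS], it is *P₁-Anosov* if and only if it is finitely generated and log(σ₁/σ₂) grows at least linearly in the word length.

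**Corollary 1.8.** *An infinite discrete subgroup of PGL(V) is P₁-Anosov if and only if it is P₁-divergent and has the four-ball property.*

In PO(m,1) every discrete subgroup is P₁-divergent, so Theorem 1.4 recovers classical convex cocompactness.

Theorem 1.4 falls short of characterizing the stronger notion of Definition 1.1. The following shows that no condition on the metric space 𝒪 up to scale can do so.

**Proposition 1.9.** *Let Γ be a Zariski-dense subgroup of PGL(V) which is convex cocompact in ℙ(V) and not Gromov hyperbolic. Then its action on ℙ(S²V) is strongly irreducible and naively convex cocompact, but not convex cocompact.*

Such groups exist for all n ≥ 4 by Blayac–Viaggi [BV]. The strongly irreducible examples separating the two notions in [DGK2] are free products. Proposition 1.9 gives fundamental groups of closed aspherical manifolds.

### 1.5. Organization of the paper

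In Section 2 we construct the core. In Section 3 we pass from four balls to least upper bounds. In Section 4 we compare least upper bounds with sums in a cone, and prove Theorem 1.4. The applications are proved in Section 5.

## 2. The core of a discrete group

### 2.1. Reminders: the space of norms

The closed ball of radius r about A ∈ 𝔅 is the interval $\{B\mid e^{-r}A\subset B\subset e^rA\}$. It is compact by Blaschke's selection theorem, so 𝔅 is proper. The group GL(V) acts properly by isometries, and for t > 0,

$$gB_0\subset t\,hB_0\iff\|h^{-1}g\|\le t. \tag{2.1}$$

Any map 𝔅 → 𝔅 which preserves inclusion and commutes with homotheties is 1-Lipschitz.

**Lemma 2.1** (see [H]). *The space 𝔅 is injective, and so is the image of any 1-Lipschitz retraction of 𝔅.*

*Proof.* If $d(A_i,A_j)\le r_i+r_j$ for all i, j, then $e^{-r_i}A_i\subset e^{r_j}A_j$. Hence $A=\bigcap_j e^{r_j}A_j$ belongs to 𝔅 and satisfies $d(A,A_i)\le r_i$ for all i. If the $A_i$ lie in a retract, apply the retraction to A. ∎

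### 2.2. The retraction

Fix a discrete subgroup Γ of PGL(V). For A ∈ 𝔅, set

$$A^+=\bigcap_{F\in\mathcal O,\ F\supset A}F,\qquad A^-=\overline{\mathrm{conv}}\bigcup_{E\in\mathcal O,\ E\subset A}E,\qquad \pi(A)=(A^+)^-.$$

Both families are nonempty because 𝒪 is stable under homotheties. Thus $A^-\subset A\subset A^+$ are elements of 𝔅, and $A^{++}=A^+$ and $A^{--}=A^-$.

**Definition 2.2.** The *core* of Γ is Core(Γ) = π(𝔅).

**Proposition 2.3.** *The map π is a $\tilde\Gamma$-equivariant 1-Lipschitz retraction fixing 𝒪 pointwise. In particular, Core(Γ) is closed in 𝔅, proper and injective.*

*Proof.* The map π preserves inclusion, fixes 𝒪, and commutes with $\tilde\Gamma$, which contains the homotheties. It is therefore 1-Lipschitz.

Let P = π(A). Since $P\subset A^+$, we have $P^+\subset A^+$, so π(P) ⊂ P. Since $P\subset P^+$, we have $P=P^-\subset\pi(P)$. Thus π∘π = π, and the core is the fixed set of π. We conclude by Lemma 2.1. ∎

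## 3. From four balls to least upper bounds

We consider three conditions on Γ. Each asks for a constant c ≥ 1.

- **(I)** If $E_1,E_2,F_1,F_2\in\mathcal O$ satisfy $E_i\subset F_j$ for all i, j, then some H ∈ 𝒪 satisfies $E_i\subset H\subset cF_j$ for all i, j.
- **(I∞)** If ℰ, ℱ are nonempty subsets of 𝒪 with E ⊂ F for all E ∈ ℰ and F ∈ ℱ, then some H ∈ 𝒪 satisfies E ⊂ H ⊂ cF for all such E, F.
- **(J)** For any $g_1,g_2\in\tilde\Gamma$ there is $g\in\tilde\Gamma$ such that, for all $h\in\tilde\Gamma$,
$$\max_i\|hg_i\|\le\|hg\|\le c\max_i\|hg_i\|.$$

Condition (I) is a coarse form of the Riesz interpolation property.

**Lemma 3.1.** *The four-ball property implies (I).*

*Proof.* Suppose $E_i\subset F_j$. Take the centers $e^rE_1,\ e^rE_2,\ e^{-r}F_1,\ e^{-r}F_2$, each with radius r.

For r large, the centers are at pairwise distance at most 2r. Indeed, the distance between the first two and the distance between the last two do not depend on r. For a mixed pair, $e^rE_i\subset e^{2r}(e^{-r}F_j)$ always holds, and $e^{-r}F_j\subset e^{2r}(e^rE_i)$ holds for r large.

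We obtain H′ ∈ 𝒪 within r + δ of all four centers. Then $e^{-\delta}E_i\subset H'\subset e^{\delta}F_j$, and we take $H=e^\delta H'$ and $c=e^{2\delta}$. ∎

Iterating (I) degrades the constant. Finite dimensionality bounds the number of iterations needed, through the classical argument that produces Auerbach bases.

**Lemma 3.2.** *Let S be a nonempty bounded subset of a real vector space of dimension m. There are $s_1,\dots,s_m\in S$, possibly with repetitions, such that every element of S has the form $\sum t_as_a$ with $|t_a|\le2$.*

*Proof.* We may assume S ≠ {0}. Among the bases of span(S) contained in S, choose one whose determinant has at least half the supremal absolute value. Apply Cramer's rule. ∎

**Proposition 3.3.** *Conditions (I), (I∞) and (J) are equivalent.*

*Proof.* **(I) ⇒ (I∞).** Let m = n².

First consider k lower terms and two upper terms. We claim that one can interpolate with constant $c^{k-1}$. If H works for $E_1,\dots,E_k$, apply (I) to the lower terms $H,E_{k+1}$ and the upper terms $c^{k-1}F_1,\ c^{k-1}F_2$. This proves the claim by induction. Set $c_1=c^{m-1}$.

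Next consider m lower terms and l upper terms. One can interpolate with constant $c_1^{l-1}$: if H works for $F_1,\dots,F_l$, apply the previous case to the upper terms $H,F_{l+1}$. Set $c_2=c_1^{m-1}$.

Now let ℰ, ℱ be arbitrary, and consider the subsets

$$S=\{g\in\tilde\Gamma\mid gB_0\in\mathcal E\},\qquad T=\{f^{-1}\mid f\in\tilde\Gamma,\ fB_0\in\mathcal F\}$$

of End(V). By (2.1) we have $\|f^{-1}g\|\le1$ for g ∈ S and $f^{-1}\in T$, so both sets are bounded. Choose $g_1,\dots,g_m\in S$ and $f_1^{-1},\dots,f_m^{-1}\in T$ as in Lemma 3.2. The finite case gives $u\in\tilde\Gamma$ with $\|u^{-1}g_a\|\le1$ and $\|f_b^{-1}u\|\le c_2$ for all a, b. By linearity,

$$\|u^{-1}g\|\le2m\quad(g\in S),\qquad\|f^{-1}u\|\le2mc_2\quad(f^{-1}\in T).$$

So $H=2m\,uB_0$ satisfies (I∞) with constant $4m^2c_2$.

**(I∞) ⇒ (J).** Let $\mathcal E=\{g_1B_0,g_2B_0\}$, and let ℱ consist of all elements of 𝒪 containing both. Write $H=gB_0$. For $h\in\tilde\Gamma$, put $t=\max_i\|hg_i\|$. The inclusions $g_iB_0\subset gB_0$ give t ≤ ‖hg‖. Moreover $t\,h^{-1}B_0\in\mathcal F$, so ‖hg‖ ≤ ct.

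**(J) ⇒ (I).** Write $E_i=g_iB_0$ and $F_j=f_jB_0$. Take $H=gB_0$, and apply (J) with $h=g^{-1}$ and with $h=f_j^{-1}$. ∎

**Lemma 3.4.** *If (I∞) holds, then $\tilde\Gamma$ acts cocompactly on Core(Γ).*

*Proof.* Given A ∈ 𝔅, apply (I∞) to $\mathcal E=\{E\in\mathcal O\mid E\subset A^+\}$ and $\mathcal F=\{F\in\mathcal O\mid F\supset A\}$.

The resulting H contains every element of ℰ, so π(A) ⊂ H. Also $c^{-1}H\subset A^+$, so $c^{-1}H\in\mathcal E$ and $c^{-1}H\subset\pi(A)$. Thus the closed invariant set Core(Γ) lies within log c of the orbit 𝒪, and 𝔅 is proper. ∎

## 4. Convex cones and the proof of Theorem 1.4

### 4.1. Reminders: cones and the Hilbert metric

Let Ω be a properly convex open set, and C one of the two open convex cones over it. Let C\* be the set of linear forms which are positive on $\overline C\smallsetminus\{0\}$. It is open and nonempty.

Write x ≤ y when $y-x\in\overline C$. For x, y ∈ C, set M(x/y) = min{t : x ≤ ty}. The Hilbert metric

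$$d_\Omega([x],[y])=\tfrac12\log\big(M(x/y)\,M(y/x)\big)$$

is proper and projectively invariant, and projective segments are geodesics.

If Γ preserves Ω, let Γ⁺ be the subgroup of $\tilde\Gamma$ preserving C. It contains the positive scalars, and $\tilde\Gamma=\pm\Gamma^+$. We write a ≍ b when a/b is bounded above and below by positive constants independent of the group elements involved.

**Lemma 4.1.** *Fix x ∈ C and φ ∈ C\*. For g ∈ GL(V) preserving C, we have φ(gx) ≍ ‖g‖ ≍ M(gx/x).*

*Proof.* Choose ε > 0 such that x ± εv ∈ C for all unit vectors v, and φ(y) ≥ ε|y| on $\overline C$. For a unit vector v,

$$2\varepsilon|gv|\le|g(x+\varepsilon v)|+|g(x-\varepsilon v)|\le2\varepsilon^{-1}\varphi(gx).$$

Moreover $y\le\varepsilon^{-1}|y|\,x$ for all y ∈ V. Hence

$$\varepsilon^2\|g\|\le\varphi(gx)\le\varphi(x)\,M(gx/x)\le\varepsilon^{-1}\varphi(x)\,|x|\,\|g\|.\qquad∎$$

### 4.2. Sums and least upper bounds

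**Proposition 4.2.** *Let Γ be an infinite discrete subgroup of PGL(V) preserving some properly convex open set. Then Γ is naively convex cocompact in ℙ(V) if and only if it satisfies (J).*

*Proof.* Suppose that Γ acts cocompactly on 𝒞 ⊂ Ω as in Definition 1.1. Fix x ∈ C with [x] ∈ 𝒞, and fix φ ∈ C\*. Let R be such that 𝒞 lies within Hilbert distance R of Γ·[x].

Signs do not affect (J), so let $g_1,g_2\in\Gamma^+$. By convexity, $y=g_1x+g_2x$ projects into 𝒞. Choose g ∈ Γ⁺ with $d_\Omega([y],[gx])\le R$, and scale it so that

$$gx\le y\le e^{2R}gx.$$

For h ∈ Γ⁺, apply the order-preserving form φ∘h. Lemma 4.1 gives $\|hg\|\asymp\|hg_1\|+\|hg_2\|$. Multiplying g by a fixed scalar yields (J).

Conversely, suppose (J) holds, and let C be a cone over any Γ-invariant properly convex open set. We may have to enlarge this set.

• **Step 1: enlarge the cone.** Choose a basis $\varphi_1,\dots,\varphi_n$ of V\* inside C\*, and fix x ∈ C. Set

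$$D=\{v\in V\mid\exists\varepsilon>0,\ \forall a,\ \forall h\in\Gamma^+:\ \varphi_a(hv)\ge\varepsilon\|h\|\}.$$

This convex cone has the following properties.

- It is open, since $|\varphi_a(hw)|\le\|\varphi_a\|\,\|h\|\,|w|$ for all w.
- It is Γ⁺-invariant, since $\|hg\|\ge\|h\|/\|g^{-1}\|$.
- It contains C, by Lemma 4.1.
- It lies in the simplicial cone where all $\varphi_a$ are positive.

Hence Ω′ = ℙ(D) is a Γ-invariant properly convex open set. Moreover,

$$\overline D=\{v\mid\varphi_a(hv)\ge0\text{ for all }a\text{ and all }h\in\Gamma^+\}, \tag{4.1}$$

because for such v we have v + sx ∈ D for every s > 0.

• **Step 2: bound the convex hull of an orbit.** Let K be the convex hull of Γ⁺x. It is a cone contained in D. By Carathéodory's theorem, any y ∈ K can be written $y=g_1x+\dots+g_kx$ with k ≤ n and $g_i\in\Gamma^+$.

Applying (J) at most n − 1 times, we find g ∈ Γ⁺ with $\|hg\|\asymp\sum_i\|hg_i\|$ for all h ∈ Γ⁺. By Lemma 4.1,

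$$\varphi_a(hy)\asymp\sum_i\|hg_i\|\asymp\|hg\|\asymp\varphi_a(hgx),$$

uniformly in a, h and y. By (4.1), there is a constant κ, independent of y, such that $\kappa^{-1}gx\le y\le\kappa\,gx$ for the order defined by D. Thus $d_{\Omega'}([y],[gx])\le\log\kappa$.

The closure of ℙ(K) in Ω′ is therefore a nonempty invariant closed convex set within bounded distance of Γ·[x]. Since $d_{\Omega'}$ is proper, Γ acts cocompactly on it. ∎

### 4.3. Proof of Theorem 1.4

The implication (1) ⇒ (2) follows from Proposition 2.3.

Assume (2), and let Z be the retract. By invariance and cocompactness, Z and 𝒪 are at finite Hausdorff distance, say less than R. Given $E_i$ and $r_i$ as in Definition 1.3, choose $Z_i\in Z$ within R of $E_i$. By Lemma 2.1, the balls of center $Z_i$ and radius $r_i+R$ share a point of Z. Any element of 𝒪 within R of this point shows that (3) holds with δ = 3R.

Condition (3) implies (I) by Lemma 3.1. Conditions (I), (I∞) and (J) are equivalent by Proposition 3.3, and they imply (1) by Lemma 3.4. So (1), (2), (3) and (J) are equivalent. When Γ preserves a properly convex open set, Proposition 4.2 gives the equivalence with (5).

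Finally, view S²V as the space of symmetric matrices with the Hilbert–Schmidt norm, on which g acts by $N\mapsto gNg^{t}$. This embeds Γ as a discrete subgroup of PGL(S²V), preserving the properly convex set $\Omega_{\rm sym}$ of classes of positive definite matrices. Its preimage in GL(S²V) is $\pm S^2\tilde\Gamma$, and $\|S^2g\|=\|g\|^2$. So (J) holds in V if and only if it holds in S²V. By Proposition 4.2, the latter is equivalent to (4). ∎

## 5. Applications

### 5.1. Proof of Corollaries 1.5 and 1.6

*Proof of Corollary 1.5.* Using lifts of determinant ±1, we identify $\tilde\Gamma/\{\pm1\}$ with Γ × ℝ. This closed subgroup of GL(V)/{±1} acts properly on 𝔅. By Theorem 1.4 it acts cocompactly on Core(Γ), which is proper and injective by Proposition 2.3. Restrict the action to the cocompact subgroup Γ × ℤ. ∎

*Proof of Corollary 1.6.* (1) Taking polar bodies is an equivariant isometry from the space of norms on V to the space of norms on V\*. So condition (2) of Theorem 1.4 passes to the dual action. This action preserves the properly convex open set ℙ(C\*), and we apply (2) ⇒ (5).

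(2) The function ℓ is proper on Γ, so ρ has finite kernel and infinite discrete image. For α, β ∈ Γ, put L(α,β) = ℓ(α⁻¹β). Taking logarithms, (J) says the following. For all α, β ∈ Γ and a, b ∈ ℝ, there are μ ∈ Γ and r ∈ ℝ such that

$$L(u,\mu)+r=\max\big(L(u,\alpha)+a,\ L(u,\beta)+b\big)+O(1)\quad\text{for all }u\in\Gamma, \tag{5.1}$$

with a uniform error. This statement is unchanged when ℓ is replaced by kℓ + O(1). We conclude by Proposition 4.2. ∎

### 5.2. Proof of Corollary 1.7

We keep the function L above, and write ≈ for equality up to a uniform additive error. The function L satisfies the triangle inequality, and by assumption L(α,β) ≈ L(β,α).

Let α, β, z, w ∈ Γ. Apply (5.1) with a = L(z,β) and b = L(z,α), so that |a − b| ≤ L(α,β) + O(1). Taking u = α, β, z in turn gives

$$L(\alpha,\mu)+r\approx L(\alpha,\beta)+b,\qquad L(\beta,\mu)+r\approx L(\alpha,\beta)+a,\qquad L(z,\mu)+r\approx a+b.$$

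Taking u = μ and using the first two relations, we get 2r ≈ L(α,β) + a + b. Hence L(z,μ) + L(α,β) ≈ r. The triangle inequality and (5.1) with u = w now give

$$\begin{aligned}L(z,w)+L(\alpha,\beta)&\le L(w,\mu)+r+O(1)\\&\le\max\big(L(w,\alpha)+L(z,\beta),\ L(w,\beta)+L(z,\alpha)\big)+O(1).\end{aligned}$$

This is Gromov's four-point inequality.

By Theorem 1.4, Γ acts properly and cocompactly on a closed convex subset 𝒞 of a properly convex open set in ℙ(S²V). By Lemma 4.1, the Hilbert metric on an orbit in 𝒞 equals 2L + O(1). So the geodesic space 𝒞 is hyperbolic, and therefore Γ is too.

For g ∈ O(p,q), the inverse g⁻¹ is conjugate to $g^t$ by a fixed matrix. This gives the last assertion. ∎

**Example 5.1.** Let Γ ≅ ℤ² consist of the matrices $\gamma=\mathrm{diag}(e^a,e^b,e^{-b},e^{-a})$ with a, b ∈ ℤ. Then

$$d(B_0,e^s\gamma B_0)=|s|+\max(|a|,|b|)=|s|+\tfrac12|a+b|+\tfrac12|a-b|.$$

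So 𝒪 is isometric to a coarsely dense subset of ℝ³ with the ℓ¹ norm.

In that space, three pairwise intersecting balls always have a common point. Indeed, the median of the centers lies outside at most one of the balls. If it does, move it along a geodesic towards the center of that ball until it enters; it then still lies in the other two.

Thus Γ satisfies the three-ball analogue of Definition 1.3. It fails the four-ball property by Corollary 1.7.

### 5.3. Proof of Corollary 1.8 and Proposition 1.9

We use the following known results.

**Fact 5.2** ([DGK1, Th. 1.15], [DGK2, §5.3]). *An infinite discrete group preserving a properly convex open set is P₁-Anosov if and only if it is P₁-divergent and convex cocompact. In that case it is Gromov hyperbolic.*

**Fact 5.3** ([DGK1, §4], as recalled in [DGK2, §5.2]). *Suppose Γ acts convex cocompactly on Ω. Then it does so on any larger invariant properly convex open set. Moreover, the closure of any nonempty invariant closed convex subset of Ω contains all accumulation points of all orbits in Ω.*

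**Fact 5.4** (Benoist [B, Prop. 3.1]). *If a strongly irreducible group preserves a properly convex open set, then it preserves one which contains all the others.*

*Proof of Corollary 1.8.* Passing to S²V does not change σ₁/σ₂. By Theorem 1.4 and Fact 5.2, it is therefore enough to show that a P₁-divergent naively convex cocompact group is convex cocompact.

Let [x] ∈ 𝒞 and [y] ∈ Ω. Suppose $[g_my]\to\xi$, where the $g_m\in\Gamma^+$ represent distinct elements of Γ. After extraction, $g_m/\|g_m\|$ converges to an endomorphism T, which has rank one by divergence. By Lemma 4.1, T does not vanish anywhere on C. So ξ = [Ty] = [Tx] is also the limit of $[g_mx]$, and lies in the closure of 𝒞. ∎

*Proof of Proposition 1.9.* Strong irreducibility follows from Zariski density. Naive convex cocompactness follows from Theorem 1.4.

Let C be a cone over a Γ-invariant properly convex open subset of ℙ(V). Let P ⊂ S²V be the closed convex cone generated by the matrices $vv^t$ with v ∈ C. It is Γ⁺-invariant, has nonempty interior, and consists of positive semidefinite matrices.

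Suppose by contradiction that Γ is convex cocompact in ℙ(S²V). By Facts 5.3 and 5.4, it acts convex cocompactly on a set containing both $\Omega_{\rm sym}$ and the interior of ℙ(P). By Fact 5.3 again, all accumulation points of orbits in $\Omega_{\rm sym}$ lie in ℙ(P).

Since Γ is not hyperbolic, it is not P₁-divergent, by Fact 5.2. So there is a sequence $g_m\in\Gamma^+$ representing distinct elements of Γ such that $g_m/\|g_m\|$ converges to some T of rank at least 2. Then $TNT^t\in P$ for every positive definite N. Letting N tend to a matrix of rank one, we get $ww^t\in P$ for every w in the image of T.

This image contains a plane, so it contains a vector $w\notin\overline C\cup-\overline C$. There are then linear forms φ, ψ, nonnegative on C, with φ(w) < 0 < ψ(w). The linear form on S²V sending $vv^t$ to φ(v)ψ(v) is nonnegative on P and negative at $ww^t$. This is a contradiction. ∎
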